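\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple modules over exp-polynomial Lie superalgebras]{Simple modules with finite-dimensional weight spaces over exp-polynomial Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be any $\Z^m$-graded Lie superalgebra spanned by finitely many families of elements with exp-polynomial structure constants. We classify the simple graded $\g$ modules with finite-dimensional weight spaces. They are the modules of tensor type and the highest weight modules whose top is of tensor type over a sublattice of corank one. The algebra need not be simple or perfect, and need not contain a Virasoro algebra. The theorem applies to the Witt, special, Hamiltonian and Buttin superalgebras of a supertorus, and equally to solvable and nilpotent algebras. It gives a converse to the finiteness theorem of Berman--Billig and Billig--Zhao.
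\end{abstract}

\maketitle

\noindent{\em Keywords:} exp-polynomial Lie superalgebra, Harish-Chandra module, cuspidal module, highest weight module, locality

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66, 17B68, 17B70

\section{Introduction}

The ground field is $\C$, and $\N$ is the set of positive integers. Fix $m\in\N$ and put $\Gamma=\Z^m$. Algebras and modules are graded by $\Gamma\times\Z_2$, and a module is \emph{simple} if it is nonzero and has no graded submodules other than $0$ and itself. A module $M=\bigoplus_{\lambda\in\Gamma}M_\lambda$ is a \emph{Harish-Chandra module} if every $M_\lambda$ is finite-dimensional. It is \emph{cuspidal} if these dimensions are bounded.

A Lie superalgebra $\g$ is \emph{exp-polynomial of finite type} if it is spanned by elements $g_k(\alpha)\in\g_\alpha$, where $\alpha\in\Gamma$, $k$ runs over a finite set $K$ and the parity depends only on $k$, such that
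\begin{equation}\label{def}
[g_k(\alpha),g_l(\beta)]=\sum_{s\in K}f_{k,l}^s(\alpha,\beta)\,g_s(\alpha+\beta)
\end{equation}
with exp-polynomial functions $f^s_{k,l}$. The spanning set need not be a basis. The notion is due to Billig and Zhao \cite{BZ} and extends the polynomial Lie algebras of Berman and Billig \cite{BB}. These authors proved that a highest weight module with an exp-polynomial top has finite-dimensional weight spaces.

The converse question, whether there are any other simple Harish-Chandra modules, has been studied one algebra at a time. Mathieu \cite{Ma} answered it for the Virasoro algebra, proving a conjecture of Kac, and L\"u and Zhao \cite{LZ} treated the higher rank Virasoro algebras. For vector fields on a torus, the conjecture of Eswara Rao \cite{E} was proved by Billig and Futorny \cite{BF}, using the description of supports by Mazorchuk and Zhao \cite{MZ}. Xue and L\"u \cite{XL} obtained the classification for the Witt superalgebras $W_{m,n}$; see also \cite{BFIK}. Further work concerns the full toroidal algebras \cite{P}, cuspidal modules over superconformal algebras \cite{MMZ}, and an extended divergence-zero algebra \cite{Mu}. For partial results on the Virasoro-like and divergence-zero algebras see \cite{LS,BT}, and for Heisenberg algebras see \cite{F}.

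In this paper we answer the question for all algebras \eqref{def} at once. A cuspidal simple module is of \emph{tensor type}, which means that $[\g,\g]$ acts by exp-polynomial formulas on finitely many spanning families. Every other simple Harish-Chandra module is a highest weight module for a unique surjection $\Gamma\to\Z$, and its top is of tensor type. Conversely, all these modules are Harish-Chandra modules. The precise statement is Theorem \ref{main}. We do not list the modules of tensor type for each individual algebra; for $W_{m,n}$ this is done in \cite{XL}.

The proof uses no earlier classification, not even Mathieu's, and no structure theory of $\g$. Its only input is that brackets are killed by difference operators. This is locality in the sense of \cite{K,BDK}, and the difference operators are analogues of the differentiators of \cite{BF}. The main new tool is Lemma \ref{three}: on any Harish-Chandra module, a suitable difference operator turns a three-point function into a function of finite rank. This gives control of the module even for nilpotent algebras, where the usual argument by generation of a cone is not available. Three ideas are borrowed. The dimension count in Lemma \ref{cone} is that of \cite{Ma,MZ}, Lemma \ref{LC} is the classical argument for the Levi-Civita functional equation, and the finiteness argument in Theorem \ref{main} is that of \cite{BB,BZ}.

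Section 2 sets up fields and difference operators. Section 3 treats cuspidal modules, see Theorem \ref{cusp}. Section 4 shows that the remaining modules have a highest weight, see Theorem \ref{hw}. Section 5 contains the classification, its range of application, and an example showing that it fails for infinite $K$.

\section{Preliminaries}

Vectors are always homogeneous, and a sign $\pm$ depends only on parities. Put $|\alpha|=\max_i|\alpha_i|$, $T=\operatorname{Hom}(\Gamma,\C^*)$ and $d(\lambda)=\dim M_\lambda$. For $C\subseteq\Gamma$ write $M_C=\bigoplus_{\lambda\in C}M_\lambda$, and similarly for other graded spaces. The restricted dual $M^\vee$, with $M^\vee_{-\lambda}=M_\lambda^*$, of a simple Harish-Chandra module is again a simple Harish-Chandra module.

Let $\E$ be the algebra of \emph{exp-polynomials} on $\Gamma$. It is spanned by the products of polynomials with characters $\chi\in T$, which are called \emph{frequencies}. Write $\E_\Lambda$ for the subalgebra with frequencies in a subgroup $\Lambda\subseteq T$. The algebra $\C[\Gamma]$ acts on functions by $(t^\gamma f)(\alpha)=f(\alpha+\gamma)$. A function $F(\alpha,\beta)$ has \emph{finite rank} if the functions $F(\alpha,\cdot)$ span a finite-dimensional space.

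A \emph{recurrence} is a polynomial $\delta(x)$ with $\delta(0)\neq0$ and $x^{\deg\delta}\delta(1/x)=\delta(x)$. Every polynomial with nonzero constant term divides a recurrence.

\begin{lemma}\label{basic}
{\rm(1).} A function $f:\Gamma\to V$ lies in $\E\otimes V$ if and only if its translates span a finite-dimensional space. In that case, for each $\theta\in\Gamma$ there is a recurrence with $\delta(t^\theta)f=0$. So if $f(\alpha+j\theta)=0$ for $j\gg0$, then $f(\alpha)=0$.

{\rm(2).} If $p_1,\dots,p_s\in\E$ are linearly independent, there is $r$ such that, for every $\alpha$, the vectors $(p_i(\alpha+\gamma))_i$ with $|\gamma|\le r$ span $\C^s$.

{\rm(3).} If $\Lambda$ is finitely generated, then $\E_\Lambda$ is a finite product of Noetherian domains. The factors are the restrictions of $\E_\Lambda$ to the cosets of a subgroup $\Gamma_\Lambda$ of finite index.
\end{lemma}

\begin{proof}
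Part (1) is the Jordan decomposition of the commuting invertible operators $t^\gamma$. For (2), the $p_i$ lie in a finite-dimensional translation-invariant space, and restriction to a large box is injective on that space. For (3), note that $\E_\Lambda\cong\C[\alpha_1,\dots,\alpha_m]\otimes\C[\Lambda]$, and let $\Gamma_\Lambda$ be the common kernel of the torsion elements of $\Lambda$.
\end{proof}

From now on $\g$ is exp-polynomial of finite type. Let $\F$ be the $\E$ module of functions $\Gamma\to\g$ generated by the $g_k$. Its elements of pure parity are called \emph{fields}. For fields $a,b$ we have
\begin{equation}\label{loc}
[a(\alpha),b(\sigma-\alpha)]=\sum_i p_i(\alpha)\,c_i(\sigma)
\end{equation}
with linearly independent $p_i\in\E$ and fields $c_i$, which we call the \emph{components} of $(a,b)$. By Lemma \ref{basic} (2) there are $r$ and scalars $\kappa_{i,\gamma}(\alpha)$ such that
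\begin{equation}\label{inv}
c_i(\sigma)=\sum_{|\gamma|\le r}\kappa_{i,\gamma}(\alpha)\,[a(\alpha+\gamma),b(\sigma-\alpha-\gamma)]\qquad\text{for all }\alpha,\sigma.
\end{equation}
Define the field $a_\gamma b$ by $(a_\gamma b)(\sigma)=[a(\gamma),b(\sigma-\gamma)]$. The fields $a_\gamma b$, $\gamma\in\Gamma$, have the same finite-dimensional span as the $c_i$.

An \emph{ideal} is a $\Z_2$-graded $\E$ submodule $I\subseteq\F$ with $a_\gamma I\subseteq I$ for all $a$ and $\gamma$. Put $I_\alpha=\{c(\alpha)\mid c\in I\}$. Let $[\F,I]$ be the linear span of the $a_\gamma b$ with $a\in\F$ and $b\in I$. Since $f\cdot(a_\gamma b)=a_\gamma((t^\gamma f)b)$, this is an ideal, and it is finitely generated over $\E$ if $I$ is. Put $\F^1=\F$ and $\F^{k+1}=[\F,\F^k]$. Then $\F^2_\alpha=[\g,\g]_\alpha$.

Fix a finitely generated group $\Lambda\subseteq T$ such that all $f^s_{k,l}$ lie in $\E_\Lambda\otimes\E_\Lambda$. Using $\E_\Lambda$ in place of $\E$ we get finitely generated $\E_\Lambda$ modules $\F_\Lambda^k$ with $\F^k=\E\F^k_\Lambda$.

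\begin{lemma}\label{stable}
The chain $\F^1\supseteq\F^2\supseteq\cdots$ is eventually constant.
\end{lemma}

\begin{proof}
The total ring of fractions of $\E_\Lambda$ is a finite product of fields. So there are $k$ and a non-zero-divisor $f\in\E_\Lambda$ with $f\F_\Lambda^k\subseteq\F_\Lambda^{k+1}$. Let $a\in\F_\Lambda$ and $b\in\F_\Lambda^k$, and write
\[
[a(\sigma-\beta),b(\beta)]=\sum_jp'_j(\beta)c'_j(\sigma)
\]
with linearly independent $p_j'\in\E_\Lambda$. For each $\beta$, the field $\sum_j f(\beta)p'_j(\beta)c'_j$ is $\sigma\mapsto[a(\sigma-\beta),(fb)(\beta)]$. By \eqref{loc} it lies in $\F_\Lambda^{k+2}$. The $fp_j'$ are linearly independent, so every $c'_j$ lies in $\F_\Lambda^{k+2}$. Hence $a_\gamma b\in\F_\Lambda^{k+2}$, and $\F_\Lambda^{k+1}=\F_\Lambda^{k+2}$.
\end{proof}

We denote the stable term by $\F^\infty$. It satisfies $\F^\infty=[\F,\F^\infty]$.

A \emph{word} of length $k$ in a set $S$ of fields is a function
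\[
\mathbf c(\alpha_1,\dots,\alpha_k)=c_1(\alpha_1)\cdots c_k(\alpha_k),\qquad c_i\in S.
\]
Once $\theta\in\Gamma\setminus\{0\}$ is fixed, $z_i$ denotes the operator that replaces $\alpha_i$ by $\alpha_i+\theta$. For a recurrence $\delta$ we put
\[
\Delta_k=\prod_{1\le i<j\le k}\delta(z_i/z_j).
\]
Up to a monomial factor, $\Delta_k$ is symmetric. If $S$ is finite, then by \eqref{loc} there is a recurrence with $\delta(z_1/z_2)[a(\alpha_1),b(\alpha_2)]=0$ for all $a,b\in S$. We say that $\delta$ \emph{separates} $S$. After applying $\delta(z_i/z_j)$, we may interchange the factors $i$ and $j$ of a word, up to sign, whenever they are adjacent.

\begin{lemma}\label{LC}
Let $G\subseteq\Gamma$ be a subgroup and $\U$ an ungraded $\g$ module. Suppose that $\{a(\alpha)u\mid\alpha\in C\}$ spans a finite-dimensional space for every field $a$, every $u\in\U$ and every coset $C$ of $G$. Then $\gamma\mapsto c(\gamma)u$ is exp-polynomial on $G$ for all $c\in\F^2$ and $u\in\U$.
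\end{lemma}

\begin{proof}
We may assume that $c$ is a component of $(a,b)$. For fixed $\gamma$, the functions $\beta\mapsto[a(\alpha+\gamma),b(\beta-\gamma)]u$ on $G$, with $\alpha\in G$, span a finite-dimensional space by the hypothesis. By \eqref{inv}, so do the functions $\beta\mapsto c(\alpha+\beta)u$. Now apply Lemma \ref{basic} (1).
\end{proof}

We end this section with the two classes of modules. Let $G$ be a direct summand of $\Gamma$, let $C$ be a coset of $G$, and let $X=X_C$ be a $\g_G$ module. A \emph{family} is an element $u=(u(\lambda))$ of $\prod_{\lambda\in C}X_\lambda$. We say that $X$ is \emph{of tensor type} if there are families $u_1,\dots,u_s$ whose values span every $X_\lambda$, such that for each $c\in\F^2$
\begin{equation}\label{tensor}
c(\gamma)u_j(\lambda)=\sum_lf_{jl}(\gamma,\lambda)\,u_l(\gamma+\lambda)\qquad(\gamma\in G,\ \lambda\in C)
\end{equation}
with exp-polynomials $f_{jl}$. Such a module is cuspidal. For $G=\Gamma$ this defines the $\g$ modules of tensor type.

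Suppose that $\Gamma=G\oplus\Z\beta$ and that $X$ is simple. Let $\g_{G+\N\beta}$ act on $X$ by zero and induce up to $\g$. The result has a unique simple quotient $L(G,\beta,X)$, called a \emph{module of highest weight type}. A simple module has this form exactly when the surjection $h:\Gamma\to\Z$ with kernel $G$ and $h(\beta)=1$ is bounded above on its support.

\section{Cuspidal modules}

In Sections 3 and 4, $M$ is a simple Harish-Chandra module. Replacing $\g$ by its image, we assume that $M$ is faithful. For a nonzero ideal $I$ we then have $IM=M$, and no nonzero vector is killed by $I$.

For a field $c$, a coset $C'$ of $G$ and $v\in M_\lambda$, let $\bar c_{C'}v$ be the family $(c(\mu-\lambda)v)_{\mu\in C'}$. We say that $c$ has \emph{finite rank along $G$} if, for any two cosets $C$ and $C'$, the families $\bar c_{C'}v$ with $v\in M_C$ span a finite-dimensional space. This property is preserved by sums and by multiplication by $\E$.

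\begin{lemma}\label{rank}
Let $I$ be a finitely generated ideal whose fields have finite rank along a direct summand $G$. Let $C$ be a coset with $I_GM_C=M_C$. Then $M_C$ is a $\g_G$ module of tensor type.
\end{lemma}

\begin{proof}
In the $\g$ module $\prod_\mu M_\mu$ we have
\begin{equation}\label{fam}
a(\alpha)\,\bar c_{C'}v=\pm\,\bar c_{C'+\alpha}\,a(\alpha)v+(\overline{a_\alpha c})_{C'+\alpha}\,v .
\end{equation}
So the families $\bar c_{C'}v$ with $c\in I$ span a submodule $\U$, and $\U$ satisfies the hypothesis of Lemma \ref{LC}.

Let $S$ be a finite generating set of $I$, and let $u_1,\dots,u_s$ be a basis of the span of the $\bar c_Cv$ with $c\in S$ and $v\in M_C$. Their values span each $M_\lambda$, $\lambda\in C$. For $c\in\F^2$ and $\gamma\in G$, the family $c(\gamma)u_j$ lies in $\sum_l\E u_l$ by \eqref{fam}. It is exp-polynomial in $\gamma$ by Lemma \ref{LC}. This is \eqref{tensor}.
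\end{proof}

Let $D$ be the span of the homogeneous operators on $M$ that supercommute with $\g$, and let $D^0$ be the supercentre of $D$. By Schur's lemma, the nonzero homogeneous elements of $D$ are invertible, and the even ones of degree $0$ are scalars. Odd elements of $D^0$ have square zero, so they vanish. Hence $D^0\cong\C[G_M]$ for a subgroup $G_M\subseteq\Gamma$.

\begin{lemma}\label{periodic}
If $G_M$ has finite index, then every field in $\F^2$ has finite rank along $\Gamma$.
\end{lemma}

\begin{proof}
The module $M$ is free of finite rank over $\C[G_M]$. Its quotient $V$ by the augmentation ideal is a finite-dimensional $\g$ module, and each $M_\mu$ embeds in $V$. By Lemma \ref{LC}, $c(\alpha)|_V$ is exp-polynomial in $\alpha$ for $c\in\F^2$. So the functions $\mu\mapsto c(\mu-\lambda)\bar v$, with $\lambda\in\Gamma$ and $\bar v\in V$, span a finite-dimensional space.
\end{proof}

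For the rest of this section, assume that $M$ is cuspidal and that $I=\F^\infty\neq0$. The next lemma lets us carry a relation from small arguments to large ones.

\begin{lemma}\label{adlem}
Fix $\theta\neq0$ and a finite set $S$ of fields in $I$. There are a finite set $S'$ of fields in $I$, a recurrence $\delta$ and a constant $\rho$ with the following property. For every $k$, every Laurent polynomial $P(z_1,\dots,z_k)$, every word $\mathbf c$ of length $k$ in $S$ and every $\sigma\in\Gamma^k$, the operator $(\Delta_kP\mathbf c)(\sigma)$ is a linear combination of operators
\[
\ad a_1(\alpha_1)\cdots\ad a_k(\alpha_k)\,\big((P\mathbf b)(\beta)\big),
\]
where $a_i\in\F$, $\mathbf b$ is a word in $S'$, $|\beta_i|\le\rho k$ and $|\alpha_i-\sigma_i|\le\rho k$. After enlarging $\rho$, we may replace $\delta$ by any multiple.
\end{lemma}

\begin{proof}
Since $I=[\F,I]$, we may assume that $S$ consists of components of finitely many pairs $(a,b)$ with $b\in I$. Let $S'$ consist of these $b$, and let $\delta_0$ separate all these $a$ and $b$. Given $k$ such pairs, put
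\begin{align*}
\Omega&=\ad a_1(\alpha_1)\cdots\ad a_k(\alpha_k)\big(b_1(\beta_1)\cdots b_k(\beta_k)\big),\\
\Omega_0&=[a_1(\alpha_1),b_1(\beta_1)]\cdots[a_k(\alpha_k),b_k(\beta_k)].
\end{align*}
Let $y_i$ shift $\alpha_i$ and let $z_i$ shift $\beta_i$. Put
\[
q_{ij}=\delta_0(y_i/y_j)\,\delta_0(y_i/z_j)\,\delta_0(y_j/z_i),\qquad q=\prod_{i<j}q_{ij}.
\]
After applying $q$, the factor $a_i$ can be moved past every factor except $b_i$. Hence $q\Omega=\pm q\Omega_0$.

The elements $\delta_0(y_i/z_i)$ kill $\Omega_0$. In the ring of ratios of $y_i,z_i,y_j,z_j$, the ideal generated by $q_{ij}$, $\delta_0(y_i/z_i)$ and $\delta_0(y_j/z_j)$ has finite codimension. So it contains $\delta(z_i/z_j)$ for some recurrence $\delta$. It follows that $\Delta_k\Omega_0=q'\Omega$, where $q'$ has degree $O(k)$ in each variable, and therefore $\Delta_kP\Omega_0=q'P\Omega$. The same holds for any multiple of $\delta$.

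Expand each bracket in $\Omega_0$ by \eqref{loc}. The operator $\Delta_kP$ does not shift the $\alpha_i$, so it acts only on the words in the components. Now take $\alpha_i=\sigma_i-\beta_i$ with $|\beta_i|\le r$, and solve for these words by Lemma \ref{basic} (2).
\end{proof}

\begin{lemma}\label{particle}
Fix $\theta\ne0$ and a finite set $S$ of fields in $I$. There are $n\in\N$ and a recurrence $\delta$ such that $\Delta_n\mathbf c=0$ for all words $\mathbf c$ of length $n$ in $S$.
\end{lemma}

\begin{proof}
Lemma \ref{adlem} applied to $S$ gives $S',\delta',\rho'$. Applied to $S'$ it gives $S'',\delta'',\rho''$, and we may assume that $\delta''$ separates $S'$. Put $k=m+2$ and $n=k(\ell+1)$, where $\ell$ is large. All constants below are independent of $\ell$ and $\lambda$.

Fix $\lambda\in\Gamma$ and a constant $C$. We look for $P(z_1,\dots,z_k)\neq0$, of degree at most $\ell$ in each variable, such that
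\[
(P\mathbf b)(\beta)M_\mu=0
\]
for all words $\mathbf b$ of length $k$ in $S''$, all $|\beta_i|\le\rho''k$ and all $|\mu-\lambda|\le C\ell$. There are $O(\ell^m)$ triples $(\mathbf b,\beta,\mu)$. Each imposes $O(\ell)$ linear conditions, because $M$ is cuspidal. There are $(\ell+1)^{m+2}$ unknowns, so $P$ exists once $\ell$ exceeds a bound depending on $C$. By Lemma \ref{adlem},
\begin{equation}\label{local}
(\Delta''_kP\mathbf c')(\sigma)M_\lambda=0\qquad\text{if all }|\sigma_i|\le C\ell/k-\rho''k,
\end{equation}
for every word $\mathbf c'$ of length $k$ in $S'$.

The polynomial $P$ depends on $\lambda$, and we now remove this dependence. Let $\mathbf c'$ be a word of length $n$ in $S'$. After applying $\Delta_n''$, any $k$ of its factors can be moved to the right end. So \eqref{local} gives
\[
\big(P(z_{i_1},\dots,z_{i_k})\Delta_n''\mathbf c'\big)(\sigma)M_\lambda=0\qquad\text{if all }|\sigma_i|\le C\ell/k-O(\ell),
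\]
for any distinct $i_1,\dots,i_k$, where the implied constant does not depend on $C$.

Divide $z_1,\dots,z_n$ into $k$ groups of $\ell+1$ variables, and let $V$ be the product of the Vandermonde determinants of the groups. Take one variable $z_{i_j}$ from each group in all possible ways. Inverting the $k$ Vandermonde matrices expresses $V$ times any coefficient of $P$ as a combination of the $P(z_{i_1},\dots,z_{i_k})$, with polynomial coefficients of degree at most $\ell$ in each variable. Some coefficient of $P$ is nonzero. So if $C$ was chosen large enough, then
\[
(V\Delta''_n\mathbf c')(\sigma)M_\lambda=0\qquad\text{if all }|\sigma_i|\le\rho'n.
\]
This holds for every $\lambda$, so it is an identity of operators. Lemma \ref{adlem} for $S$ now gives $\Delta_n'V\Delta_n''\mathbf c=0$ at all arguments. Take $\delta=(x-1)^2\delta'\delta''$.
\end{proof}

Write $I=\E I_\Lambda$, where $I_\Lambda$ is the stable term of the chain $\F^k_\Lambda$. Fix a finite generating set $S$ of $I_\Lambda$ over $\E_\Lambda$. A \emph{matrix coefficient} of a word $\mathbf c$ of length $l$ is a function $\phi=\langle v^*,\mathbf c\,v\rangle$ with $v\in M_\lambda$ and $v^*\in M_\mu^*$. We regard it as a function on the set $\alpha_1+\dots+\alpha_l=\mu-\lambda$.

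\begin{lemma}\label{corr}
There is a finitely generated group $\Lambda_1\subseteq T$ such that every matrix coefficient of a word in $S$ is exp-polynomial in $\alpha_1,\dots,\alpha_{l-1}$, with frequencies in $\Lambda_1^{l-1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{particle} to each standard basis vector $\theta$ of $\Gamma$. We may use the same $n$ and $\delta$ for all of them, and assume that $\delta$ separates $S$ for each of them. Choose a finitely generated group $\Lambda_0\subseteq\C^*$ containing the roots of $\delta$, such that $\Lambda'=\Lambda_0^m\subseteq T$ contains $\Lambda$. For a function $F$ on $\Gamma^l$, let $Z(F)\subseteq T^l$ be the zero set of its annihilator in $\C[\Gamma^l]$. Consider the following condition on a point $\zeta\in T^l$:
\begin{itemize}
\item[$(*)$] the entries $\zeta_1,\dots,\zeta_l$ lie in at most $n^m$ cosets of $\Lambda'$.
\end{itemize}

We claim that $(*)$ holds on $Z(\mathbf c)$ for every word $\mathbf c$ in $S$. Suppose that $(*)$ fails at $\zeta$. Then for some basis vector $\theta$, the numbers $\zeta_i(\theta)$ fall into at least $n$ classes modulo $\Lambda_0$. Let $\Pi$ be the product of the $\delta(z_i/z_j)$ over all $i<j$ in different classes. Then $\Pi(\zeta)\neq0$. After applying $\Pi$, the leftmost factor of each of $n$ classes can be moved to the left end of the word. By Lemma \ref{particle}, $\Pi\mathbf c=0$. So $\zeta\notin Z(\mathbf c)$, which proves the claim.

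Multiplying a function by an element of $\E_\Lambda^{\otimes l}$ moves its set $Z$ into a union of $\Lambda^l$-translates. Hence $(*)$ also holds for words in $I_\Lambda$. It then holds for every function
\begin{equation}\label{inter}
F=c_1(\alpha_1)u_1c_2(\alpha_2)u_2\cdots c_l(\alpha_l),\qquad c_i\in S,\quad u_i\in U(\g).
\end{equation}
Indeed, moving the $u_i$ to the left writes $F$ as a sum of shifted words in $I_\Lambda$, each multiplied on the left by a fixed operator. The set defined by $(*)$ is a countable union of cosets of subtori. As $\C$ is uncountable, finitely many of them cover $Z(F)$.

For a nonzero matrix coefficient $\phi$ of length $l$, let $Y(\phi)\subseteq T^l/T$ be the zero set of its annihilator in the algebra of shifts that preserve $\alpha_1+\dots+\alpha_l$. Take any such $\phi_1,\dots,\phi_s$, of lengths $l_1,\dots,l_s$, and any points $y_j\in Y(\phi_j)$. By simplicity and Burnside's theorem, every linear map between two homogeneous components of $M$ is induced by an element of $U(\g)$. Insert such elements, acting by maps of rank one, between the $s$ words. We obtain a function $F$ as in \eqref{inter}, one of whose matrix coefficients restricts to $\phi_1\otimes\dots\otimes\phi_s$ when the sum of the arguments of each word is fixed.

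Therefore $(y_1,\dots,y_s)$ lies in the closure of the image of $Z(F)$ in $\prod_jT^{l_j}/T$. Images of cosets of subtori are closed, so this point lifts to a point satisfying $(*)$. Hence the ratios of the entries of the $y_j$ lie in at most $n^{2m}$ cosets of $\Lambda'$.

The $\phi_j$ and $y_j$ were arbitrary. So the ratios of the entries of all points of all $Y(\phi)$ lie in at most $n^{2m}$ cosets of $\Lambda'$, and hence in a finitely generated group $\Lambda_1$. In particular each variety $Y(\phi)$ is countable, and so finite. By Lemma \ref{basic} (1), $\phi$ is exp-polynomial with frequencies in $Y(\phi)$.
\end{proof}

\begin{theorem}\label{cusp}
If $M$ is cuspidal and $\F^\infty\neq0$, then $M$ is of tensor type.
\end{theorem}

\begin{proof}
By Lemma \ref{rank} it suffices to show that each $c\in S$ has finite rank along $\Gamma$. Put $\E_1=\E_{\Lambda_1}$. Let $\U$ be the span of the families $\mu\mapsto c'(\mu-\lambda)v$ with $c'\in S$ and $v\in M_\lambda$. Let $\U^*$ be the span of the families $\mu\mapsto v^*\circ c'(\lambda-\mu)$ with $c'\in S$ and $v^*\in M_\lambda^*$. Their values span $M_\mu$ and $M_\mu^*$ respectively. For $u\in\U$ and $u^*\in\U^*$, Lemma \ref{corr} gives
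\begin{equation}\label{23}
\langle u^*(\mu),u(\mu)\rangle\in\E_1,\qquad\langle u^*(\mu),c(\mu-\lambda)u(\lambda)\rangle\in\E_1\otimes\E_1.
\end{equation}

In each coset of $\Gamma_{\Lambda_1}$ choose a weight at which $d$ is largest. Choose elements of $\U$ and of $\U^*$ whose values at that weight are dual bases. Call a weight of the coset \emph{good} if their Gram determinant does not vanish there. At a good weight their values are bases. By Lemma \ref{basic} (3), an element of $\E_1$ that vanishes at all good weights is zero.

Let $u_1,\dots,u_N$ and $u_1^*,\dots,u_N^*$ be all the chosen families. The map $\iota:\U\to\E_1^N$ given by $\iota(u)=(\langle u_i^*,u\rangle)_i$ is injective. Indeed, if $\iota(u)=0$, then $u$ vanishes at good weights. So $\langle u^*,u\rangle=0$ for all $u^*\in\U^*$, and $u=0$.

By \eqref{23}, the elements $\iota(\bar c_\Gamma u_j(\lambda))$, with $1\le j\le N$ and $\lambda\in\Gamma$, span a finite-dimensional space $V$. For any $u\in\U$, the function $\lambda\mapsto\iota(\bar c_\Gamma u(\lambda))+V$ lies in $\E_1\otimes(\E_1^N/V)$. It vanishes at good weights, so it is zero. Thus $\iota(\bar c_\Gamma M)\subseteq V$.
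\end{proof}

\section{Modules of highest weight type}

In this section $M$ need not be cuspidal. Let $I$ be a finitely generated ideal and $\theta\in\Gamma\setminus\{0\}$. We say that $I$ \emph{dies along $\theta$} on $M$ if, for all $v\in M$ and $\beta\in\Gamma$, we have $I_{\beta+j\theta}v=0$ for $j\gg0$. The vectors $v$ that satisfy this for all $\beta$ form a submodule, so it suffices to find one nonzero such vector.

Let $h:\Gamma\to\R$ be a nonzero homomorphism. We call $I$ \emph{$h$-smooth} if each vector of $M$ is killed by $I_\alpha$ for $h(\alpha)\gg0$, and each vector of $M^\vee$ is killed by $I_\alpha$ for $h(\alpha)\ll0$. We first find an $h$-smooth ideal with $[\F,I]\neq0$. Then we show that such an ideal forces a highest weight.

\begin{lemma}\label{both}
If $I$ dies along $\theta$ on both $M$ and $M^\vee$, then $[\F,I]=0$.
\end{lemma}

\begin{proof}
For $a\in I$ and $b\in\F$, the function
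\[
j\mapsto\langle v^*,[a(\beta+j\theta),b(\sigma-j\theta)]v\rangle
\]
is exp-polynomial and vanishes for $j\gg0$. So it vanishes at $j=0$.
\end{proof}

\begin{lemma}\label{three}
Fix $\theta\neq0$, fields $x,y\in\F$ and a field $c\in\F^2$. There is a recurrence $\delta$ with the following property. For all $v\in M$ and $v^*\in M^\vee$, put
\[
\Psi=\langle v^*,x(\alpha_1)c(\alpha_2)y(\alpha_3)v\rangle,
\]
where $\alpha_1+\alpha_2+\alpha_3$ is the constant determined by $v$ and $v^*$. Then $\Delta_3\Psi$ has finite rank as a function of $(\alpha_1,\alpha_3)$. Every multiple of $\delta$ has the same property.
\end{lemma}

\begin{proof}
We may assume that $c$ is a component of $(a,b)$. Consider
\[
\Omega=\langle v^*,[\,x(\alpha_1)a(\alpha),\ b(\beta)y(\alpha_3)\,]v\rangle .
\]
If $\alpha_1+\alpha$ is fixed, then the first entry of the bracket depends only on $\alpha_1$, and the second only on $\alpha_3$. Both products pass through fixed finite-dimensional weight spaces. So $\Omega$, and every shift of $\Omega$, has finite rank in $(\alpha_1,\alpha_3)$ when $\alpha_1+\alpha$ is fixed.

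Expanding the bracket gives
\[
\Omega_1=\langle v^*,x(\alpha_1)[a(\alpha),b(\beta)]y(\alpha_3)v\rangle
\]
and three other terms, which contain $[x,b]$, $[a,y]$ and $[x,y]$ respectively. Let $z_1,w,z_2,z_3$ shift $\alpha_1,\alpha,\beta,\alpha_3$, and let $\delta_0$ separate $\{x,y,a,b\}$. The operator $\delta_0(z_1/z_2)\delta_0(w/z_3)\delta_0(z_1/z_3)$ kills the three other terms, and $\delta_0(w/z_2)$ kills $\Omega_1$. Choose a multiple $\delta$ of $\delta_0$ such that $\delta(z_2/z_3)$ lies in the ideal generated by $\delta_0(w/z_2)$ and $\delta_0(w/z_3)$. Then $\Delta_3\Omega_1$ is a linear combination of shifts of $\Omega$.

By \eqref{loc}, $\Delta_3\Omega_1=\sum_ip_i(\alpha)\Delta_3\Psi_i$, where $\Psi_i$ is formed with the component $c_i$. By Lemma \ref{basic} (2), each $\Delta_3\Psi_i$ is a combination of the values of $\Delta_3\Omega_1$ at $\alpha=\gamma-\alpha_1$, $|\gamma|\le r$, with coefficients depending only on $\alpha_1$. Each of these has finite rank. The last assertion holds because shifts preserve finite rank.
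\end{proof}

\begin{lemma}\label{cone}
Suppose that $I=\F^\infty\neq0$ and that $M$ is not cuspidal. There are $R\in\N$ and a nonzero homomorphism $h:\Gamma\to\R$ such that:

{\rm(1).} if $h(\theta)>0$, then $I$ dies along $\theta$ on $M$ and along $-\theta$ on $M^\vee$;

{\rm(2).} if $h(\alpha)<0$, then the spaces $\g_{\alpha+\gamma}$ with $|\gamma|\le R$ have no common kernel on $M$, and the spaces $\g_{-\alpha+\gamma}$ with $|\gamma|\le R$ have none on $M^\vee$.
\end{lemma}

\begin{proof}
By \eqref{inv} and Lemma \ref{stable} there is $r$ such that
\[
\F^{k+1}_\sigma=\sum_{|\gamma|\le r}[\g_{\alpha+\gamma},\F^k_{\sigma-\alpha-\gamma}]\qquad\text{for all }k,\alpha,\sigma .
\]
Put $R=2r+1$. Suppose that $\alpha\ne0$ and that $w\neq0$ is killed by $\g_{\alpha+\gamma}$ for all $|\gamma|\le R$. Then
\[
\F^k_\sigma w=0\qquad\text{whenever }|\sigma-k\alpha|\le2r+k .
\]
For the inductive step, write $\sigma-(k+1)\alpha=\gamma_1+\gamma_2$ with $|\gamma_1|\le r+1$ and $|\gamma_2|\le r+k$, and use the formula above with $\alpha+\gamma_1$ in place of $\alpha$. Hence $I$ dies along every $\theta$ with $\alpha\in\N\theta$. The same holds for $M^\vee$.

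Let $\Theta$ be the set of $\theta\neq0$ such that $I$ dies along $\theta$ on $M$ and along $-\theta$ on $M^\vee$. Put $C=|K|(2R+1)^m$. If $\theta\notin\Theta$, then
\begin{equation}\label{mono}
d(\lambda)\le C\max_{|\gamma|\le R}d(\lambda+k\theta+\gamma)\qquad\text{for all }\lambda\in\Gamma,\ k\ge0 .
\end{equation}
Indeed, if this failed, counting dimensions would give a vector $w$ as above in $M_\lambda$ for $\alpha=k\theta$, and one in $M^\vee_{-\lambda}$ for $\alpha=-k\theta$.

Suppose that $\Gamma\setminus\Theta$ positively spans $\R^m$. Then finitely many of its elements $\theta_1,\dots,\theta_s$ do. Every $-\lambda$ is within a bounded distance of some $\sum k_i\theta_i$ with integers $k_i\ge0$. Using \eqref{mono} $s$ times, we find that $d$ is bounded, contrary to the hypothesis. So some $h\neq0$ is nonpositive on $\Gamma\setminus\Theta$, which is (1). Part (2) follows from (1), the first paragraph and Lemma \ref{both}.
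\end{proof}

\begin{lemma}\label{val}
Let $F:\Gamma^2\to\C$ be such that $F(\alpha,\beta)$ and $F(\alpha,\beta-\alpha)$ have finite rank. Suppose that $F(\alpha,\beta+j\theta)=0$ for $j\gg0$, whenever $\alpha,\beta\in\Gamma$ and $h(\theta)>0$. Then $h(\alpha)$ is bounded on the support of $F$.
\end{lemma}

\begin{proof}
Put $f_\alpha=F(\alpha,\cdot)$. The $f_\alpha$ span a finite-dimensional space $V$, and the $t^{-\alpha}f_\alpha$ span a finite-dimensional space $V'$. Let $N=\C[\Gamma]V$. By primary decomposition, $N$ has a finite filtration whose factors embed in the residue fields $k(\mathfrak p)$ of associated primes $\mathfrak p$ of $N$.

If $t^\theta$ is constant modulo such a prime, then $N$ contains an eigenfunction of $t^\theta$. By the vanishing hypothesis this forces $h(\theta)=0$. A nonconstant element of $k(\mathfrak p)$ has nonzero order for some discrete valuation of $k(\mathfrak p)/\C$. As $\Gamma$ has finite rank, there are finitely many such valuations $\nu_i$ for which the common kernel of the maps $\theta\mapsto\nu_i(t^\theta)$ lies in $\ker h$.

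Let $f_\alpha\neq0$, and take the first step of the filtration that contains it. In the corresponding field $k(\mathfrak p)$, the element $t^{-\alpha}$ is a quotient of nonzero elements of two fixed finite-dimensional spaces, coming from $V'$ and $V$. A valuation takes finitely many values on a finite-dimensional space. So $(\nu_i(t^\alpha))_i$ takes finitely many values, and hence so does $h(\alpha)$.
\end{proof}

\begin{lemma}\label{smooth1}
In the situation of Lemma \ref{cone}, $I=\F^\infty$ is $h$-smooth.
\end{lemma}

\begin{proof}
Fix $\theta$ with $h(\theta)>0$. For fields $b\in\F$ and $a,c\in I$, put
\[
\Psi=\langle v^*,b(\alpha_1)a(\alpha_2)c(\alpha_3)v\rangle.
\]
Choose $\delta$ so that it separates $\{a,b,c\}$ and so that Lemma \ref{three} applies to both orders $b,a,c$ and $b,c,a$. Then $\Delta_3\Psi$ has finite rank in $(\alpha_1,\alpha_3)$ and also in $(\alpha_1,\alpha_2)$. By Lemma \ref{cone} (1) and Lemma \ref{val}, $h(\alpha_1)$ is bounded on its support.

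Up to a monomial, $\Delta_3$ is the product of the $\delta(z_i/z_j)$ with $i>j$. For $i>j$ the shift $z_i/z_j$ preserves each region $h(\alpha_1)\le-N$. Moreover, by Lemma \ref{cone} (1), $(z_i/z_j)^k\Psi$ vanishes at any given point for $k\gg0$. Since $\delta(0)\neq0$, we can cancel the three factors one at a time. We conclude that $\Psi=0$ for $h(\alpha_1)\ll0$.

The vectors $c(\alpha_3)v$ span $M$, and weight spaces are finite-dimensional. So for each $v'\in M$ and $h(\alpha)\gg0$ we have $\g_{-\alpha+\gamma}I_\alpha v'=0$ for all $|\gamma|\le R$. By Lemma \ref{cone} (2), $I_\alpha v'=0$. The same argument applies to $M^\vee$ and $-h$.
\end{proof}

We turn to the nilpotent case.

\begin{lemma}\label{smooth2}
Suppose that $\F^{s+1}\neq0=\F^{s+2}$ for some $s\ge1$, and that $G_M$ has infinite index. Then $I=\F^s$ is $h$-smooth for some surjection $h:\Gamma\to\Z$.
\end{lemma}

\begin{proof}
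Choose a surjection $h$ with $h(G_M)=0$, and choose $\theta$ with $h(\theta)=1$. The values of the fields in $\F^{s+1}$ lie in $D^0$. Thus they are invertible or zero, and they vanish in degrees outside $\ker h$. In particular,
\begin{equation}\label{commute}
[\g_\alpha,I_\beta]=0\qquad\text{if }h(\alpha+\beta)\neq0 .
\end{equation}

\emph{Step 1. For fields $x,y$ there is a recurrence $\delta$ such that, for all $v$ and $\sigma$, the function $\alpha\mapsto x(\sigma-\alpha)y(\alpha)v$ is killed by $\delta(t^\theta)$ for $|h(\alpha)|\gg0$.}

Apply Lemma \ref{three} with a nonzero $c\in\F^{s+1}$. The function $\Psi$ is supported on $h(\alpha_2)=0$. So for each fixed $\alpha_1$, the value $h(\alpha_3)$ is bounded on the support of $\Delta_3\Psi$. By finite rank the bound is independent of $\alpha_1$. Where $h(\alpha_2)=0$ we have
\[
\delta(z_2/z_1)\delta(z_2/z_3)\delta(z_3/z_1)\Psi=\delta(0)^2\,\delta(z_3/z_1)\Psi .
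\]
Now fix $\alpha_2$ with $c(\alpha_2)$ invertible, and let $v^*$ run over a basis of a weight space.

\emph{Step 2. Limits.}

By Step 1, the sequence $j\mapsto x(\beta-j\theta)y(\alpha+j\theta)v$ agrees with a unique exp-polynomial for $j\gg0$, and with another for $j\ll0$. Let $P^+_{x,y}(\beta,\alpha)v$ and $P^-_{x,y}(\beta,\alpha)v$ be their values at $j=0$. This defines operators of degree $\alpha+\beta$ that supercommute with $D$. For $a\in I$ and $g\in\F$, \eqref{commute} gives
\[
[g(\gamma),P^\pm_{x,a}(\beta,\alpha)]=P^\pm_{g_\gamma x,\,a}(\beta+\gamma,\alpha).
\]

We claim that either all $P^+_{x,a}$ vanish or all $P^-_{x,a}$ vanish, where $x\in\F$ and $a\in I$. Suppose not. Choose $P^+_{x,a}(\beta,\alpha)\neq0$ and $P^-_{x',a'}(\beta',\alpha')\neq0$, with $x$ and $x'$ each as deep as possible in the chain $\F^k$. Then all values of $P^+_{x,a}$ and $P^-_{x',a'}$ lie in $D^0$. Fix $v\neq0$ and put
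\[
w_j=a(\alpha+j\theta)\,a'(\alpha'-j\theta)v,\qquad Y_i=x(\beta-i\theta)\,x'(\beta'+i\theta).
\]
All the $w_j$ lie in one weight space. If $|i-j|$ is bounded and $j\gg0$, then \eqref{commute} gives
\[
Y_iw_j=\pm P^+_{x,a}(\beta-i\theta,\alpha+j\theta)\,P^-_{x',a'}(\beta'+i\theta,\alpha'-j\theta)v .
\]
This is zero for $i\neq j$, because $D^0$ is supported in $\ker h$. For $i=j$ it is a fixed nonzero vector multiplied by an exp-polynomial in $j$ whose value at $j=0$ is $1$. The runs of zeros of that exp-polynomial have bounded length. Taking $i,j$ in long intervals far from $0$, we get arbitrarily many linearly independent vectors $w_j$. This contradiction proves the claim.

Replacing $(h,\theta)$ by $(-h,-\theta)$ if necessary, we assume that all $P^+_{x,a}$ vanish. The recurrence of Step 1 then gives, for all $x\in\F$, $a\in I$, $\sigma\in\Gamma$ and $v\in M$,
\begin{equation}\label{weak}
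x(\sigma-\alpha)a(\alpha)v=0\qquad\text{for }h(\alpha)\gg0 .
\end{equation}

\emph{Step 3. Smoothness.}

Choose $a'\in I$, $b\in\F$ and $\gamma\in\ker h$ such that $z(\alpha')=[a'(\alpha'),b(\gamma-\alpha')]$ is not identically zero. By Lemma \ref{basic} (2) there is a finite set $B$, with $h>0$ on $B$, such that every translate $\alpha+B$ contains a point $\alpha'$ with $z(\alpha')$ invertible.

Let $a\in I$, $v\in M$ and $h(\alpha)\gg0$, and take such an $\alpha'$. By \eqref{weak},
\[
b(\gamma-\alpha')a(\alpha)v=0,\qquad b(\gamma-\alpha')a'(\alpha')v=0 .
\]
By \eqref{commute}, $a(\alpha)$ supercommutes with both $a'(\alpha')$ and $b(\gamma-\alpha')$. So both terms of $z(\alpha')a(\alpha)v$ vanish, and $a(\alpha)v=0$.

Finally, transposition gives $G_{M^\vee}=G_M$, so the same argument applies to $M^\vee$. It shows that either every vector of $M^\vee$ is killed by $I_\alpha$ for $h(\alpha)\gg0$, or every vector is killed for $h(\alpha)\ll0$. Lemma \ref{both} excludes the first possibility.
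\end{proof}

The next lemma produces many independent vectors from a smooth one.

\begin{lemma}\label{gram}
Let $I$ be a finitely generated ideal, let $J=[\F,I]$, and let $h:\Gamma\to\R$ be a nonzero homomorphism. There is a constant $C$ such that for all $N,H$ there is $H'$ with the following property. Suppose that $w\in M_\nu$, $\sigma,\kappa\in\Gamma$, $\epsilon\ge0$ and a finite set $\Xi\subseteq\Gamma$ satisfy:
\begin{itemize}
\item[(a)] $I_\alpha w=0$ for $h(\alpha)\ge N$;
\item[(b)] $J_{\sigma-\kappa}J_\kappa w\neq0$, and $J_{\sigma-\alpha}J_\alpha w=0$ for $h(\alpha)>h(\kappa)+\epsilon$;
\item[(c)] $|h|\le H$ on $\Xi\cup\{\sigma,\kappa\}$, and $|h(\xi)-h(\xi')|>\epsilon$ for distinct $\xi,\xi'\in\Xi$.
\end{itemize}
Then
\[
\max_{|\gamma|\le C}d(\nu-\mu+\gamma)\ge|\Xi|/C-C\qquad\text{whenever }h(\mu)\ge H'.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in\Gamma$, to be chosen below. For $\xi\in\Xi$ put
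\begin{align*}
\beta_1(\xi)&=\gamma_1-\mu+\eta+\xi,&\alpha_1(\xi)&=\sigma-\kappa-\beta_1(\xi),\\
\beta_2(\xi)&=\gamma_2-\eta-\xi,&\alpha_2(\xi)&=\kappa-\beta_2(\xi).
\end{align*}
By (b) and \eqref{inv}, for each $\xi$ we can choose $a_1,a_2\in I$, $b_1,b_2\in\F$ and $\gamma_1,\gamma_2\in\Gamma$ from fixed finite sets such that
\[
[a_1(\alpha_1(\xi)),b_1(\beta_1(\xi))]\,[a_2(\alpha_2(\xi)),b_2(\beta_2(\xi))]\,w\neq0 .
\]
One choice works for all $\xi$ in a subset $\Xi'$ containing a fixed proportion of $\Xi$.

For $\xi',\xi\in\Xi'$, abbreviate $A_i=a_i(\alpha_i(\xi'))$ and $B_i=b_i(\beta_i(\xi))$. Choose $h(\eta)$ large in terms of $N$ and $H$, and then choose $H'$ much larger than $2h(\eta)$. The degrees of
\[
A_1,\quad A_2,\quad[A_1,B_2],\quad[A_1,[A_2,B_1]],\quad[A_1,[A_2,B_2]]
\]
then all satisfy $h\ge N$. So these five elements kill $w$. Moving $A_2$ and then $A_1$ to the right gives
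\begin{equation}\label{four}
A_1A_2B_1B_2w=\pm[A_1,B_1][A_2,B_2]w+[[A_1,[A_2,B_1]],B_2]w .
\end{equation}

Regard \eqref{four} as an identity of matrices with vector entries, with rows indexed by $\xi'$ and columns by $\xi$. The vectors $B_1B_2w$ lie in $M_{\nu-\mu+\gamma_1+\gamma_2}$. So the columns on the left span a space of dimension at most $d(\nu-\mu+\gamma_1+\gamma_2)$.

On the right, $[A_2,B_2]$ has degree $\kappa+\xi'-\xi$. By (b) and (c), the first matrix is triangular with nonzero diagonal, so its columns are linearly independent. By \eqref{def}, the second matrix has the form $\sum_{k\in K}f_k\,g_k(\sigma)w$. Here the $f_k$ are exp-polynomials in $\alpha_1,\alpha_2,\beta_1,\beta_2$ that depend only on the four fields. So its columns span a space whose dimension is bounded by a constant. The lemma follows.
\end{proof}

\begin{theorem}\label{hw}
Let $I$ be a finitely generated $h$-smooth ideal with $J=[\F,I]\neq0$. Then $h(\Gamma)$ is discrete, $M$ is not cuspidal, and $h$ is bounded above on $\Supp M$.
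\end{theorem}

\begin{proof}
Take $w\neq0$. Since $JJw\ne0$, there is $\sigma$ such that the set of $\kappa$ with $J_{\sigma-\kappa}J_\kappa w\neq0$ is nonempty. By smoothness, $h$ has a finite supremum on this set.

Suppose that $h(\Gamma)$ is dense. For $0<\epsilon<1$, choose $\kappa$ in this set within $\epsilon$ of the supremum, and choose $\Xi$ with $h(\Xi)\subseteq[0,1]$. As $\epsilon\to0$ we can make $|\Xi|$ arbitrarily large, while $N$, $H$ and $\mu$ stay fixed. This contradicts Lemma \ref{gram}. So we may normalize $h(\Gamma)=\Z$. Lemma \ref{gram} with $\epsilon=0$ and arbitrarily large $\Xi$ then shows that $M$ is not cuspidal.

We use subscripts such as $\g_{\ge0}$ and $J_{<0}$ for the grading by $h$. Choose $N\ge1$ such that $E=\{w\mid I_{\ge N}w=0\}$ is nonzero. For $0\le k\le N$ put
\[
E_k=\{w\in E\mid J_{\ge k}w=0\}.
\]
These spaces are stable under $\g_{\ge0}$, and $E_N=E$. By the PBW theorem, $M=U(\g_{<0})E_k$ whenever $E_k\neq0$.

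Suppose that $E_0=0$, and let $k\ge1$ be minimal with $E_k\neq0$. The space $J_{k-1}$ preserves $E_k$ and has no common kernel on it. So every nonzero $w\in E_k$ satisfies (a) and (b) of Lemma \ref{gram} with $\epsilon=0$, for some $\kappa,\sigma$ with $h(\kappa)=k-1$ and $h(\sigma)=2k-2$. If $h$ were unbounded above on the weights $\nu$ of $E_k$, we could take $\Xi$ arbitrarily large and $\mu=\nu$. Then $\max_{|\gamma|\le C}d(\gamma)$ would be infinite. So $h$ is bounded above on the weights of $E_k$, and hence on $\Supp M$.

The same argument applies to $M^\vee$ and $-h$. The only case left is that $E_0\neq0$ and that some nonzero $w^*\in M^\vee$ is killed by $J_{\le0}$. In that case
\[
M=JM=J\,U(\g_{<0})E_0\subseteq U(\g_{<0})J_{<0}E_0\subseteq J_{<0}M .
\]
So $w^*$ vanishes on $M$, which is a contradiction.
\end{proof}

\begin{lemma}\label{top}
If a surjection $h:\Gamma\to\Z$ is bounded above on $\Supp M$, then every field in $\F^2$ has finite rank along $G=\ker h$.
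\end{lemma}

\begin{proof}
Let $c$ be a component of $(a,b)$, and let $C,C'$ be cosets of $G$. Fix $\nu$ with $h(\nu)$ very negative. For $v\in M_\lambda$ with $\lambda\in C$, and for $\mu\in C'$, use \eqref{inv} with $\alpha=\mu-\nu$. Since $a(\mu-\nu+\gamma)v=0$, we get
\[
c(\mu-\lambda)v=\sum_{|\gamma|\le r}\kappa_\gamma(\mu-\nu)\,a(\mu-\nu+\gamma)\,b(\nu-\gamma-\lambda)v .
\]
So the family $\bar c_{C'}v$ depends linearly on the vectors $b(\nu-\gamma-\lambda)v$. These lie in the fixed finite-dimensional spaces $M_{\nu-\gamma}$.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $\g$ be a $\Z^m$-graded exp-polynomial Lie superalgebra of finite type. The simple Harish-Chandra $\g$ modules are exactly the following:

{\rm(1).} the simple $\g$ modules of tensor type;

{\rm(2).} the modules $L(G,\beta,X)$, where $\Z^m=G\oplus\Z\beta$ with $\beta\ne0$, and $X$ is a simple $\g_G$ module of tensor type on which $[\g,\g]_G$ acts nontrivially.

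The modules in {\rm(1)} are cuspidal, and those in {\rm(2)} are not. A module in {\rm(2)} determines $G$, $\beta+G$ and $X$.
\end{theorem}

\begin{proof}
Let $M$ be a simple Harish-Chandra module. We may assume that it is faithful.

If $\F^2=0$, then $\g$ acts through $D^0$, so $d(\lambda)\le1$ and $M$ is of tensor type. If $\F^\infty\neq0$ and $M$ is cuspidal, then $M$ is of tensor type by Theorem \ref{cusp}. If $\F^\infty=0\neq\F^2$ and $G_M$ has finite index, then $M$ is of tensor type by Lemmas \ref{periodic} and \ref{rank}.

In the remaining cases, Lemma \ref{smooth1} or Lemma \ref{smooth2} gives an $h$-smooth ideal $I$ with $[\F,I]\neq0$. By Theorem \ref{hw}, $M\cong L(G,\beta,X)$, where $G=\ker h$ and $X$ is the top of $M$. Suppose that $[\g,\g]_G$ killed $X$. Then $X$ would be a $\g$ module with $\g_\alpha$ acting by zero for $\alpha\notin G$. It would coincide with $M$, and we would have $\F^2=0$. Hence $\F^2_GX=X$, and $X$ is of tensor type by Lemmas \ref{top} and \ref{rank}.

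Conversely, let $M=L(G,\beta,X)$ be as in (2), with $X$ placed at $h=0$. Fix $\lambda$ with $h(\lambda)=-k<0$. The space $M_\lambda$ is spanned by the vectors
\begin{equation}\label{span}
b_1(\beta_1)\cdots b_s(\beta_s)\,u_j(\lambda-\beta_1-\dots-\beta_s),
\end{equation}
where the $b_i$ are among the fields $g_l$, and the $h(\beta_i)$ are negative with sum $-k$. A vector of $M_\lambda$ is zero if and only if it is killed by all products $a_1(\alpha_1)\cdots a_p(\alpha_p)$, where the $a_i$ are among the $g_l$, and the $h(\alpha_i)$ are positive with sum $k$. There are finitely many choices of the fields, of $j$ and of the values of $h$.

Fix one choice, apply the product to \eqref{span}, and put the result in PBW order. The surviving terms are products of factors with $h=0$. Every such factor is a bracket, because no original factor has $h=0$. By \eqref{def} and \eqref{tensor}, the result is
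\[
\sum_lf_l(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_s)\,u_l(\lambda+\alpha_1+\dots+\alpha_p)
\]
with exp-polynomials $f_l$. As functions of the $\beta_i$, all the $f_l$ lie in one finite-dimensional space. So finitely many linear conditions on the coefficients force a combination of the vectors \eqref{span} to vanish. Hence $d(\lambda)<\infty$.

For this module the ideal $\F$ is $h$-smooth and $\F^2$ acts nontrivially. So $M$ is not cuspidal, by Theorem \ref{hw}. Suppose that another surjection $h'\neq h$ is also bounded above on $\Supp M$. The case $h'=-h$ is excluded by Lemma \ref{both}. Otherwise $h+\sqrt2\,h'$ has dense image and is bounded above on $\Supp M$, which contradicts Theorem \ref{hw}. So $h$ is unique, and it determines $G$, $\beta+G$ and $X$.
\end{proof}

\begin{remark}
If $\g=[\g,\g]$, we may take the $g_k$ in $\F^2$. A module of tensor type is then an exp-polynomial module with finitely many spanning families, as defined in \cite[Section 2]{XL}. So Theorem \ref{main} is a converse to \cite[Theorem 1.5]{BZ}.

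In general \eqref{tensor} can only be required for $[\g,\g]$. For example, the abelian algebra $\C[t^{\pm1}]$ acts on itself by $g(\alpha)=\chi(\alpha)t^\alpha$, where $\chi$ is an arbitrary function, and this module is simple if $\chi(1)\chi(-1)\neq0$.
\end{remark}

\begin{remark}
Theorem \ref{main} applies to the following algebras.

(1). Every Lie superalgebra $\C[t_1^{\pm1},\dots,t_m^{\pm1}]\otimes V$, with $V$ finite-dimensional, whose bracket is a bidifferential operator in the $t_i\,\partial/\partial t_i$ with constant coefficients. Examples are $W_{m,n}$, its extension by functions, and the Poisson and Buttin superalgebras of a supertorus with a translation-invariant bracket.

(2). The subalgebra spanned by the polynomial families of solutions of a system of differential equations with constant coefficients, provided that the solutions are closed under the bracket. It is of finite type by Hilbert's basis theorem. The equation $\operatorname{div}=0$ gives the special superalgebras.

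(3). Derived algebras and graded quotients of algebras of finite type. These include the even and odd Hamiltonian superalgebras and the Virasoro-like algebra.

(4). The twisted and centrally extended versions that have the form \eqref{def}. These include the Virasoro, Neveu--Schwarz, multiloop and full toroidal algebras, and the solvable and nilpotent ones such as Heisenberg algebras.

Adjoining the degree derivations turns simple graded modules into simple weight modules. In this form the theorem recovers the division into cuspidal and highest weight modules in \cite{Ma,BF,XL}.
\end{remark}

\begin{remark}
The index set $K$ must be finite. Let $m=1$ and $P_j(\lambda)=\prod_{|s|<j}(\lambda-s)$ for $j\ge0$. On the space with basis $e_j(\lambda)$, where $j\ge0$ and $\lambda\in\Z$, define
\[
g_{i,j,k}(\alpha)e_l(\lambda)=\delta_{j,l}\,\lambda^kP_j(\lambda)\,e_i(\lambda+\alpha),\qquad i,j,k\ge0 .
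\]
These operators span a Lie algebra with polynomial structure constants, and they kill $e_j(\lambda)$ for $j>|\lambda|$. The quotient by the span of these vectors is simple and has $d(\lambda)=|\lambda|+1$. It is neither cuspidal nor of highest weight type.
\end{remark}

\end{document}
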